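\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\mathbf{e}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\A{\mathcal{A}}
\def\M{\mathbf{M}}
\def\p{\boldsymbol{p}}

\begin{document}

\title[Sharp estimates for the maximal displacement]{Sharp estimates for the maximal displacement of spectrally negative branching L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60G51, 60G70}

\begin{abstract}
Let $\M$ be the highest point visited by a critical or subcritical branching L\'evy process without positive jumps. We prove that $w(x)\leq \Pb(\M\geq x)\leq 2w(x)$ for all $x\geq0$, where $w$ is given by a single quadrature. No moment or regularity assumption is needed, and both constants are optimal. We then compute exact asymptotics in the exponential and regularly varying regimes. Finally, when the branching is critical with finite variance $\sigma^2$ and the motion, with scale function $W$, does not drift to $-\infty$, we show that the limit points of $\sigma^2xW(x)\Pb(\M\geq x)$ lie in the optimal interval $[2,12]$, and that the limit exists if and only if the Laplace exponent is regularly varying at $0$.
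\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model}

Let $L$ be a L\'evy process with no positive jumps, such that $-L$ is not a subordinator. A particle starts from the origin and follows a copy of $L$ during an exponential time of parameter 1. It is then replaced, at its current position, by a random number $\p$ of particles, which evolve independently according to the same rules. Our only standing assumptions on the offspring distribution are
$$m=\E[\p]\leq 1\qquad\text{and}\qquad \Pb(\p=1)<1.$$
The total number of particles is then a.s.\ finite, and so is the supremum $\M$ of all their positions. We are interested in the function
$$u(x)=\Pb(\M\geq x),\qquad x\geq0.$$

The question goes back to Sawyer \& Fleischman \cite{SF} for Brownian motion; see Lalley \& Shao \cite{LS} and Leh\'ericy \cite{Leh} for centered random walks. The spectrally negative case was studied by Profeta \cite{Pro1} under the condition $\E[\p^3]<+\infty$. He obtained an exponential equivalent when $m<1$ or $L$ drifts to $-\infty$. For $m=1$, under an additional assumption on $L$, he obtained an equivalent of order $1/x$ when $L$ drifts to $+\infty$, and the bounds
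\begin{equation}\label{eq:Pro}
\frac{\kappa_1}{xW(x)}\leq u(x)\leq \frac{\kappa_2}{xW(x)}\qquad (x\text{ large})
\end{equation}
when $L$ oscillates. Here $W$ is the scale function of $L$ and the constants are unspecified. For a regularly varying Laplace exponent, he also gave an equivalent along some subsequence.

Later works relaxed the third moment condition for particular classes of motions. For critical offspring distributions such that $\Pb(\p\geq n)\sim cn^{-\gamma}$ with $\gamma\in(1,2)$, Hou, Jiang, Ren \& Song \cite{HJRS1} treated centered L\'evy processes and Profeta \cite{Pro2} non-centered ones. Both papers allow positive jumps, but these results require moments of $L$. For spectrally negative stable processes, it is proven in \cite{HJRS2} that $u$ is equivalent to a power when $\p$ is critical and has either such a tail or a finite variance; the constant is represented through a superprocess. The same paper treats the subcritical stable case when $\E[\p\ln^+\p]<+\infty$, and notes that the argument extends to other spectrally negative processes. This condition also appears in Ren, Song \& Zhu \cite{RSZ} for killed processes, and in Hou \& Zhang \cite{HZ} for random walks.

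We give here one estimate which covers all motions without positive jumps, all offspring distributions as above and all $x\geq0$. We then determine the best constants in \eqref{eq:Pro}, and the exact condition under which \eqref{eq:Pro} can be turned into an equivalence.

\subsection{Statement of the results}

We write the Laplace exponent of $L$ as
$$\Psi(\lambda)=\ln\E\big[e^{\lambda L_1}\big]=a\lambda+\frac{\eta^2}{2}\lambda^2+\int_0^{+\infty}\big(e^{-\lambda z}-1+\lambda z1_{\{z<1\}}\big)\Pi(dz),\qquad\lambda\geq0,$$
where $\Pi$ is the L\'evy measure of $-L$. For $q\geq0$, let $\Phi(q)$ be the largest root of $\Psi(\lambda)=q$. The offspring distribution enters through its generating function $f$, or rather through
\begin{equation}\label{eq:k}
k(v)=\frac{f(1-v)-1+v}{v}=1-\sum_{j\geq0}\Pb(\p>j)(1-v)^j,\qquad 0<v\leq1.
\end{equation}
The function $k$ is positive, nondecreasing and concave, with $k(0^+)=1-m$. We define $w:[0,+\infty)\to(0,1]$ by
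\begin{equation}\label{eq:w}
\int_{w(x)}^1\frac{dv}{v\,\Phi(k(v))}=x.
\end{equation}

\begin{theorem}\label{theo:1}
For every $x\geq0$,
$$w(x)\leq\Pb(\M\geq x)\leq 2\,w(x).$$
The constants $1$ and $2$ are the best ones valid for all $L$ and $\p$, even if the inequalities are only required for large $x$.
\end{theorem}

We next study the ratio $u/w$. Equivalents in $x$ are taken as $x\to+\infty$, and regular variation of $\Psi$ and $k$ is understood at $0$. Set $\theta=\Phi(1-m)$. This number is positive if and only if $m<1$ or $\Psi'(0^+)<0$.

\begin{theorem}\label{theo:2}
Assume that $\theta>0$. There exists $\kappa\in[1,2]$ such that
$$\Pb(\M\geq x)\sim\kappa\,w(x).$$
Furthermore,
$$\lim_{x\to+\infty}e^{\theta x}\,\Pb(\M\geq x)=\kappa\exp\left(-\int_0^1\Big(1-\frac{\theta}{\Phi(k(v))}\Big)\frac{dv}{v}\right),$$
and this limit is positive if and only if $\E[\p\ln^+\p]<+\infty$.
\end{theorem}

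The point here, compared with the works quoted above, is that the equivalence needs no moment condition, and that the $L\log L$ condition is necessary for every $L$. We now turn to the case $\theta=0$.

\begin{theorem}\label{theo:3}
Assume that $m=1$, that $\Psi'(0^+)\geq0$, and that $\Psi$ is regularly varying with index $\alpha\in[1,2]$.
\begin{enumerate}
\item If $\alpha=1$, and in particular if $\Psi'(0^+)>0$, then $\Pb(\M\geq x)\sim w(x)$.
\item If $k$ is regularly varying with index $\beta\in(0,1]$, then, with $\rho=\alpha/\beta$,
$$\Pb(\M\geq x)\sim\left(\frac{\Gamma(\rho+\alpha)}{\rho^\alpha\,\Gamma(\rho)}\right)^{1/\beta}w(x)$$
and
$$k\big(\Pb(\M\geq x)\big)\sim\frac{\Gamma(\rho+\alpha)}{\Gamma(\rho)}\,\Psi\Big(\frac1x\Big).$$
\item If $k$ is slowly varying, then $\Pb(\M\geq x)\sim e^{(\alpha-1)/2}\,w(x)$.
\end{enumerate}
\end{theorem}

For instance, if $\Psi(\lambda)\sim C_1\lambda^\alpha$ and $k(v)\sim C_2v^\beta$, then
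$$\Pb(\M\geq x)\sim\left(\frac{C_1\,\Gamma(\alpha+\alpha/\beta)}{C_2\,\Gamma(\alpha/\beta)}\right)^{1/\beta}x^{-\alpha/\beta}.$$
This identifies the constant of \cite[Theorem 2]{HJRS2}. It also shows that, in the absence of positive jumps, the higher moments of $L$ assumed in \cite{HJRS1} and \cite[Theorem 1(1)]{Pro2} are not needed.

Our last result concerns \eqref{eq:Pro}. Recall that when $\Psi'(0^+)\geq0$, the scale function $W$ is the continuous nondecreasing function on $[0,+\infty)$ such that
\begin{equation}\label{eq:W}
\int_0^{+\infty}e^{-\lambda x}W(x)dx=\frac1{\Psi(\lambda)},\qquad\lambda>0.
\end{equation}

\begin{theorem}\label{theo:4}
Assume that $m=1$, that $\p$ has finite variance $\sigma^2$, and that $\Psi'(0^+)\geq0$.
\begin{enumerate}
\item There is a unique probability measure $\mu$ on $(0,+\infty)$ such that $\Psi(\lambda)\mu(d\lambda)=(\mu*\mu)(d\lambda)$, and
$$\Pb(\M\geq x)\sim\frac2{\sigma^2}\int_0^{+\infty}e^{-\lambda x}\mu(d\lambda).$$
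\item We have
$$\frac{2}{\sigma^2}\leq\liminf_{x\to+\infty}xW(x)u(x)\leq\limsup_{x\to+\infty}xW(x)u(x)\leq\frac{12}{\sigma^2}.$$
\item The function $xW(x)u(x)$ has a limit at $+\infty$ if and only if $\Psi$ is regularly varying. If $\alpha\in[1,2]$ is the index of $\Psi$, the limit equals
$$\frac{2\,\Gamma(2\alpha)}{\sigma^2\,\Gamma(\alpha)^2}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds of Point (2) are attained for $\alpha=1$ and $\alpha=2$. The limit in Point (3) may indeed fail to exist. Take
$$\Psi(\lambda)=\sum_{n\in\mathbb{Z}}2^{-3n/2}\big(e^{-2^n\lambda}-1+2^n\lambda\big).$$
Since $\Psi(2\lambda)=2^{3/2}\Psi(\lambda)$, regular variation would force $\Psi$ to be a multiple of $\lambda^{3/2}$, whereas $\Pi$ is atomic.

The only case not covered by Theorems \ref{theo:2}--\ref{theo:4} is that of an oscillating motion and a critical offspring distribution of infinite variance to which Theorem \ref{theo:3} does not apply. There, we determine $u$ only up to the factor 2 of Theorem \ref{theo:1}.
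\end{remark}

\subsection{Two equations for $u$}

Let $S_t=\sup_{s\leq t}L_s$, and let $\e_q$ be an independent exponential time of parameter $q>0$. From \cite[Corollary VII.2]{Ber},
\begin{equation}\label{eq:S}
\Pb(S_{\e_q}\geq x)=e^{-\Phi(q)x},\qquad x\geq0.
\end{equation}
The first equation comes from an observation made by Neveu \cite{Nev} for branching Brownian motion: the number of particles stopped at a level is, as a function of this level, a Galton--Watson process in continuous time. See also Maillard \cite{Mai}, and Kyprianou \cite{Kyp1} for stopping lines of branching L\'evy processes.

\begin{lemma}\label{lem:H}
There is a function $H$, smooth and positive on $(0,1]$, such that
\begin{equation}\label{eq:ode}
u'=-H(u)\quad\text{on }[0,+\infty).
\end{equation}
It satisfies $H(0^+)=0$, $H''\geq0$, $H'''\leq0$ and $H^{(4)}\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $u(x)\geq e^{-\Phi(1)x}$, so $u$ is positive and continuous at $0$. Stop each line of descent when it first passes above $\varepsilon>0$, and let $Z_\varepsilon<+\infty$ be the number of stopped particles. They are all located at $\varepsilon$, so the branching property gives $1-u(x+\varepsilon)=\E[(1-u(x))^{Z_\varepsilon}]$ for $x>0$. In other words, $u(x)-u(x+\varepsilon)=\varepsilon H_\varepsilon(u(x))$, where
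$$H_\varepsilon(v)=\frac{\E[(1-v)^{Z_\varepsilon}]-(1-v)}{\varepsilon}=\sum_{n\geq0}c_n(\varepsilon)(1-v)^n.$$
The coefficients sum to $0$ and are nonnegative for $n\neq1$. Moreover $|c_1(\varepsilon)|\leq\Phi(1)$, because $\Pb(Z_\varepsilon=1)\geq e^{-\Phi(1)\varepsilon}$. Hence $u$ is Lipschitz. Along some sequence $\varepsilon\downarrow0$, each $c_n(\varepsilon)$ has a limit $c_n$, and $H_\varepsilon(v)\to H(v)=\sum c_n(1-v)^n$ on $(0,1]$. This gives \eqref{eq:ode} almost everywhere, and then everywhere by continuity.

The signs of the derivatives of $H$ are read from the series. Since $u$ is nonincreasing with range $(0,1]$, we have $H\geq0$. A zero of $H$ would prevent $u$ from tending to $0$, by uniqueness in \eqref{eq:ode}. Finally $H(0^+)=\sum c_n\leq0$ by Fatou's lemma, so $H(0^+)=0$.
\end{proof}

The second equation is the usual stationary F-KPP equation. For $g$ bounded and of class $\mathcal C^2$ on $[x,+\infty)$, set
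$$\A g(x)=-ag'(x)+\frac{\eta^2}{2}g''(x)+\int_0^{+\infty}\big(g(x+z)-g(x)-zg'(x)1_{\{z<1\}}\big)\Pi(dz).$$
This is the generator of $-L$. It vanishes on constants and multiplies $e^{-\lambda x}$ by $\Psi(\lambda)$. By Fubini's theorem, it maps the Laplace transform of a measure $\nu$ to that of $\Psi\nu$. We shall often use the following maximum principle, which is immediate from the definition:
\begin{equation}\label{eq:MP}
\left.\begin{array}{c}g_1\leq g_2\ \text{ on }[x,+\infty)\\ g_1(x)=g_2(x),\quad g_1'(x)=g_2'(x)\end{array}\right\}\quad\Longrightarrow\quad\A g_1(x)\leq\A g_2(x).
\end{equation}

\begin{lemma}\label{lem:A}
For every $x>0$, we have $\A u(x)=u(x)\,k(u(x))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H}, $u$ extends to a $\mathcal C^2$ function $\tilde u$ on $\R$ which vanishes at infinity together with its first two derivatives. Therefore $\E[\tilde u(x-L_t)]=u(x)+t\A u(x)+o(t)$ as $t\downarrow0$. Since $\Psi(\lambda)=O(\lambda^2)$ at infinity, \eqref{eq:S} gives $\Pb(S_t\geq x)\leq e^{1-\Phi(1/t)x}=o(t)$. We apply the Markov property at the minimum of $t$ and the first branching time:
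\begin{align*}
u(x)&=e^{-t}\,\E[\tilde u(x-L_t)]+\int_0^te^{-s}\,\E\big[1_{\{S_s<x\}}\big(1-f(1-u(x-L_s))\big)\big]ds+o(t)\\
&=u(x)+t\big(\A u(x)-u(x)+1-f(1-u(x))\big)+o(t).\qedhere
\end{align*}
\end{proof}

The proofs of Theorems \ref{theo:1}--\ref{theo:3} proceed as follows.
\begin{enumerate}[$i)$]
\item Lemma \ref{lem:H} places $u$, to the right of any point, between two explicit functions tangent to it.
\item The maximum principle then turns the nonlocal equation of Lemma \ref{lem:A} into differential inequalities for $H$.
\item We integrate these inequalities to compare the inverse functions of $u$ and $w$.
\end{enumerate}

\section{The general case: proofs of Theorems \ref{theo:1} and \ref{theo:2}}

In the rest of the paper, we set
$$h(v)=\frac{H(v)}v,\qquad y(v)=\Phi(k(v)),\qquad\phi(\lambda)=\frac{\Psi(\lambda)}\lambda,\qquad\theta_0=\Phi(0).$$
Thus $u'=-uh(u)$ and $w'=-wy(w)$. Since $h(v)=\int_0^1H'(tv)dt$ and $\phi(\lambda)=\int_0^1\Psi'(t\lambda)dt$, both $h$ and $\phi$ are nondecreasing and concave. Note also that $H'=h+vh'$.

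\subsection{A priori estimates}

\begin{proposition}\label{prop:key}
On $(0,1)$, we have
\begin{equation}\label{eq:key}
h\,\phi(h)\leq k\leq h\,\phi(H').
\end{equation}
Consequently,
\begin{equation}\label{eq:hyH}
\theta=h(0^+)\leq h\leq y\leq H'
\end{equation}
and
\begin{equation}\label{eq:diff}
0\leq\frac1v\Big(\frac1h-\frac1y\Big)\leq\frac{h'}{y\,(y+h-\theta_0)}\leq\frac{h'}{h\,(2h-\theta_0)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $v=u(x)$ with $x>0$. The derivatives $(\ln u)'=-h(u)$ and $(\ln(-u'))'=-H'(u)$ are nondecreasing. Hence, for $z\geq0$, we have $u(x+z)\geq ve^{-h(v)z}$ and $-u'(x+z)\geq H(v)e^{-H'(v)z}$. Integrating the second inequality, we obtain
$$ve^{-h(v)z}\leq u(x+z)\leq v-\frac{H(v)}{H'(v)}\big(1-e^{-H'(v)z}\big).$$
These three functions of $z$ have the same value and the same derivative at $0$. So \eqref{eq:key} follows from \eqref{eq:MP} and Lemma \ref{lem:A}.

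As $k>0$, \eqref{eq:key} shows that $\phi(H')>0$. Since $h\leq H'$, we get $\Psi(h)\leq k\leq\Psi(H')$, that is, $h\leq y\leq H'$. Letting $v\downarrow0$ and using $h(0^+)=H'(0^+)$ completes \eqref{eq:hyH}.

The function $\phi$ is concave and positive on $(\theta_0,+\infty)$, so $\phi(\lambda)/(\lambda-\theta_0)$ is nonincreasing there. Therefore
$$y\,\phi(y)=k\leq h\,\phi(H')\leq h\,\phi(y)\,\frac{H'-\theta_0}{y-\theta_0}.$$
This reads $y(y-\theta_0)\leq h(h+vh'-\theta_0)$, or $(y-h)(y+h-\theta_0)\leq vhh'$, which gives \eqref{eq:diff}.
\end{proof}

\subsection{The two-sided bound}

The inverse function of $w$ is $J(v)=\int_v^1\frac{ds}{sy(s)}$, and that of $u$ is $\int_v^1\frac{ds}{sh(s)}$. We denote their difference by
$$\delta(v)=\int_v^1\Big(\frac1{h(s)}-\frac1{y(s)}\Big)\frac{ds}s.$$
From \eqref{eq:diff},
\begin{equation}\label{eq:delta}
0\leq\delta(v)\leq\int_{h(v)}^{+\infty}\frac{dr}{r(2r-\theta_0)}.
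\end{equation}

\begin{lemma}\label{lem:radau}
For every $v\in(0,1)$,
$$\int_{h(v)}^{+\infty}\frac{dr}{r(2r-\theta_0)}\leq\int_{1/2}^1\frac{dt}{t\,H'(tv)}.$$
\end{lemma}

\begin{proof}
Let $\ell(t)=\theta_0+2(h(v)-\theta_0)t$. The left-hand side equals $\int_{1/2}^1\frac{dt}{t\ell(t)}$. Indeed, both integrals are equal to $\frac1{\theta_0}\ln\frac{2h(v)}{2h(v)-\theta_0}$ if $\theta_0>0$, and to $\frac1{2h(v)}$ if $\theta_0=0$.

The function $g(t)=H'(tv)-\ell(t)$ is continuous and concave on $[0,1]$. It satisfies $g(0)=\theta-\theta_0\geq0$, $\int_0^1g=0$ and $g'''\geq0$. Let $P$ be the polynomial of degree at most 2 which agrees with $g$ at $0$ and is tangent to $g$ at $2/3$. The interpolation error $g(t)-P(t)$ is of the form $\frac16g'''(\xi)\,t(t-2/3)^2$, hence nonnegative. Therefore
$$0=\int_0^1g\geq\int_0^1P=\frac14g(0)+\frac34g(2/3),$$
the last equality being the two-point Radau quadrature. Thus $g(2/3)\leq0\leq g(0)$. By concavity, $c=-g'(2/3)$ is nonnegative and $g(t)\leq-c\,(t-2/3)$ on $[0,1]$. The convexity of $r\mapsto1/r$ now gives
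$$\int_{1/2}^1\Big(\frac1{H'(tv)}-\frac1{\ell(t)}\Big)\frac{dt}t\geq-\int_{1/2}^1\frac{g(t)}{t\,\ell(t)^2}dt\geq c\int_{1/2}^1\frac{t-2/3}{t^3}\Big(\frac t{\ell(t)}\Big)^2dt.$$
The last integral is nonnegative, because $t/\ell(t)$ is positive and nondecreasing while $\int_{1/2}^1(t-2/3)\,t^{-3}dt=0$.
\end{proof}

Let $x>0$ and $v=u(x)$. From \eqref{eq:delta}, Lemma \ref{lem:radau} and $y\leq H'$, we have $0\leq\delta(v)\leq J(v/2)-J(v)$. Since $J(w(x))=x=J(v)+\delta(v)$ and $J$ is decreasing, we conclude that
$$\frac{u(x)}2\leq w(x)\leq u(x).$$
These are the inequalities of Theorem \ref{theo:1}. Their optimality is proven in Section \ref{sec:opt}.

Observe also that $\delta(v)=\int_{w(x)}^{v}\frac{ds}{sy(s)}$. As $y$ is nondecreasing, this yields
\begin{equation}\label{eq:ratio}
y(v/2)\,\delta(v)\leq\ln\frac{u(x)}{w(x)}\leq y(v)\,\delta(v),\qquad v=u(x).
\end{equation}

\subsection{The case $\theta>0$}

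By \eqref{eq:delta} and $\theta_0\leq\theta\leq h$, the monotone function $\delta$ has a limit $\delta(0^+)\leq(\ln2)/\theta$. Hence \eqref{eq:ratio} shows that
\begin{equation}\label{eq:kappa}
\frac{u(x)}{w(x)}\longrightarrow\kappa=e^{\theta\delta(0^+)}\in[1,2].
\end{equation}
The limit of $e^{\theta x}u(x)$ then follows from \eqref{eq:w}, which may be written
$$e^{\theta x}w(x)=\exp\left(-\int_{w(x)}^1\Big(1-\frac\theta{y(v)}\Big)\frac{dv}v\right).$$
On $[\theta,\Phi(1)]$, the derivative $\Psi'$ lies between two positive constants. So $y(v)-\theta$ is comparable with $k(v)-k(0^+)$, and the limit is positive if and only if
$$\int_0^1\frac{k(v)-k(0^+)}v\,dv=\sum_{j\geq1}\Pb(\p>j)\Big(1+\frac12+\dots+\frac1j\Big)<+\infty.$$
This is the condition $\E[\p\ln^+\p]<+\infty$, and Theorem \ref{theo:2} is proven.\qed

\subsection{Optimality of the constants}\label{sec:opt}

If $L_t=t$, then $\phi=1$ and \eqref{eq:key} gives $h=k=y$, so that $u=w$.

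For the upper constant, take $\theta>0$, $\beta\in(0,1)$ and
$$\Psi(\lambda)=\lambda(\lambda-\theta),\qquad f(s)=s+\frac{(1-s)^{1+\beta}}{1+\beta}.$$
Then $m=1$, $\theta_0=\theta$ and $k(v)=v^\beta/(1+\beta)$. Here $\A u=u''+\theta u'$, so Lemma \ref{lem:A} reads $y(y-\theta)=h(H'-\theta)$, and the second inequality of \eqref{eq:diff} is an equality. Since $\Phi$ is concave and nonnegative, $y(tv)\geq t^\beta y(v)$ for $t\leq1$. Therefore
$$h(v)=\int_0^1H'(tv)dt\geq\int_0^1y(tv)dt\geq\frac{y(v)}{1+\beta}.$$
It follows that $y(y+h-\theta)\leq(1+\beta)^2h(2h-\theta)$ and, as $\Phi(q)\geq\sqrt q$, that $h(1)\geq(1+\beta)^{-3/2}$. From \eqref{eq:kappa},
$$\ln\kappa\geq\frac\theta{(1+\beta)^2}\int_\theta^{h(1)}\frac{dr}{r(2r-\theta)}=\frac{\ln\big(2-\theta/h(1)\big)}{(1+\beta)^2}.$$
The right-hand side tends to $\ln2$ as $\theta$ and $\beta$ go to $0$. This ends the proof of Theorem \ref{theo:1}.\qed

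\section{The critical case: proof of Theorem \ref{theo:3}}

From now on $m=1$ and $\Psi'(0^+)\geq0$, so that $h(0^+)=\theta=\theta_0=0$ and
\begin{equation}\label{eq:Psi0}
\Psi(\lambda)=\Psi'(0^+)\lambda+\frac{\eta^2}2\lambda^2+\int_0^{+\infty}(e^{-\lambda z}-1+\lambda z)\,\Pi(dz).
\end{equation}
As $\phi$ is positive, nondecreasing and concave, the ratio $\Psi(t\lambda)/\Psi(\lambda)$ lies between $t$ and $t^2$. The concavity of $h$ gives $vh'\leq h$, hence $h\leq y\leq2h$. Finally, the function
$$b(x)=h(u(x))=-\frac{u'(x)}{u(x)}$$
decreases to $0$ and satisfies
\begin{equation}\label{eq:b}
0\leq\Big(\frac1b\Big)'=\frac{u\,h'(u)}{h(u)}\leq1.
\end{equation}
We shall use the uniform convergence theorem, Karamata's theorems and the monotone density theorem, for which we refer to \cite[Chapter 1]{BGT}.

\subsection{The case $\alpha=1$}

The function $\phi$ is concave and slowly varying, so
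$$\epsilon(\lambda)=\frac{\lambda\phi'(\lambda)}{\phi(\lambda)}\leq2\Big(1-\frac{\phi(\lambda/2)}{\phi(\lambda)}\Big)\xrightarrow[\lambda\downarrow0]{}0.$$
From \eqref{eq:key}, $y\phi(h)\leq k\leq h\phi(h)+h\phi'(h)\,vh'$, that is, $y-h\leq\epsilon(h)\,vh'$. Therefore
$$\delta(v)\leq\int_{h(v)}^{h(1)}\frac{\epsilon(r)}{r^2}dr=o\Big(\frac1{h(v)}\Big)\qquad\text{as }v\downarrow0.$$
Since $y\leq2h$, Point (1) follows from \eqref{eq:ratio}.

\subsection{The case $\beta>0$}

Let $\underline c$ and $\overline c$ be the lower and upper limits at $0$ of the ratio $R=h/y\in[1/2,1]$. For $\tau>0$, let $G_\tau$ be a Gamma random variable with shape parameter $\tau$ and mean 1, and set
$$K(\tau)=\E[G_\tau^\alpha]=\frac{\Gamma(\tau+\alpha)}{\tau^\alpha\,\Gamma(\tau)}.$$
The function $y$ is concave and regularly varying with index $1/\rho$, so $vy'(v)/y(v)\to1/\rho$. Fix $0<\varepsilon<1/(2\rho)$. For $v$ small enough and all $t\in(0,1]$,
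$$t^{1/\rho+\varepsilon}\leq\frac{y(tv)}{y(v)}\leq t^{1/\rho-\varepsilon}.$$

Take $s_n\downarrow0$ such that $R(s_n)\to\overline c$, and let $v_n=u(x_n)$ be a point where $v^\varepsilon R(v)$ attains its maximum on $(0,s_n]$. Then $R(v_n)\geq R(s_n)$, so $R(v_n)\to\overline c$. Moreover, with $h_n=h(v_n)$ and $1/\tau=1/\rho-2\varepsilon$, we have for large $n$
$$h(tv_n)\leq t^{1/\tau}h_n,\qquad 0<t\leq1.$$
The function $g(z)=u(x_n+z)/v_n$ thus satisfies $g'\geq-h_ng^{1+1/\tau}$, whence
$$g(z)\geq\Big(1+\frac{h_nz}\tau\Big)^{-\tau}=\E\big[e^{-h_nG_\tau z}\big],\qquad z\geq0.$$
The two sides are tangent at $z=0$. By \eqref{eq:MP} and Lemma \ref{lem:A},
$$\Psi(y(v_n))=k(v_n)\geq\E[\Psi(h_nG_\tau)].$$
We divide by $\Psi(h_n)$ and let $n\to+\infty$. The integrand is dominated by $G_\tau+G_\tau^2$, and we obtain $\overline c^{\,-\alpha}\geq K(\tau)$.

Now take $R(s_n)\to\underline c$, and let $v_n$ minimize $v^{-\varepsilon}R(v)$ on $(0,s_n]$. With $1/\tau=1/\rho+2\varepsilon$, all the inequalities of the previous paragraph are reversed, so $\underline c^{-\alpha}\leq K(\tau)$. Letting $\varepsilon\downarrow0$, we conclude that $y\sim K(\rho)^{1/\alpha}h$ at $0$.

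Karamata's theorem, applied to the inverse functions of $u$ and $w$, gives $h(u(x))\sim\rho/x$ and $y(w(x))\sim\rho/x$. Since $k=\Psi(y)$,
$$k(u(x))\sim K(\rho)\rho^\alpha\,\Psi(1/x)\sim K(\rho)\,k(w(x)).$$
As $k$ is regularly varying with index $\beta>0$, this proves Point (2).

\subsection{The slowly varying case}

By Point (1), we may assume that $\alpha>1$. Then $\Psi'(0^+)=0$ and, as $\lambda\downarrow0$,
\begin{equation}\label{eq:Psi''}
\lambda\Psi'(\lambda)\sim\alpha\Psi(\lambda),\qquad\lambda^2\Psi''(\lambda)\sim\alpha(\alpha-1)\Psi(\lambda).
\end{equation}
The function $y$ is slowly varying and $\int_0^1y(tv)dt\leq h(v)\leq y(v)$ by \eqref{eq:hyH}, so $h\sim y$. Being concave and slowly varying, $h$ satisfies $vh'(v)/h(v)\to0$. Hence $(1/b)'\to0$ at $+\infty$.

Set $D(x)=k(u(x))-\Psi(b(x))\geq0$. We first prove that
\begin{equation}\label{eq:T}
T(x)=\int_x^{+\infty}D(s)ds\sim\frac12\Psi'(b(x)).
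\end{equation}
Differentiating $r\mapsto u(x+r)e^{-b(x+r)(z-r)}$, we see that
$$\frac{u(x+z)}{u(x)}-e^{-b(x)z}=\int_0^z|b'(x+r)|\,\frac{u(x+r)}{u(x)}\,(z-r)e^{-b(x+r)(z-r)}dr.$$
By Lemma \ref{lem:A} and the identity $u''/u=b^2+|b'|$, the quantity $D(x)$ is the sum of $\frac{\eta^2}2|b'(x)|$ and of the integral of this expression against $\Pi(dz)$. Let
$$N(r,\lambda)=\int_r^{+\infty}(z-r)e^{-\lambda(z-r)}\,\Pi(dz).$$
The Fubini--Tonelli theorem gives
\begin{equation}\label{eq:TN}
T(x)=\int_x^{+\infty}|b'(s)|\left(\frac{\eta^2}2+\int_0^{s-x}\frac{u(s)}{u(s-r)}N(r,b(s))\,dr\right)ds
\end{equation}
and
$$\frac{\eta^2}2+\int_0^{+\infty}e^{-\lambda r}N(r,\lambda)\,dr=\frac12\Psi''(\lambda).$$
Since $u(s)/u(s-r)\leq e^{-rb(s)}$, we obtain $T(x)\leq\frac12\Psi'(b(x))$.

For the lower bound, fix $A\geq1$ and let $x_A=x+2A/b(x)$. As $(1/b)'\to0$, we have $b(x_A)\sim b(x)$, and $A/b(s)\leq s-x$ for all $s\geq x_A$ once $x$ is large. For the same reason, uniformly in $s\geq x_A$ and $r\leq A/b(s)$,
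$$\frac{u(s)}{u(s-r)}\geq e^{-rb(s-r)}\geq(1-o(1))\,e^{-rb(s)}.$$
The larger values of $r$ contribute little, since by \eqref{eq:Psi0}
\begin{align*}
\int_{A/\lambda}^{+\infty}e^{-\lambda r}N(r,\lambda)\,dr&=\frac12\int_{A/\lambda}^{+\infty}\Big(z-\frac A\lambda\Big)^2e^{-\lambda z}\,\Pi(dz)\\
&\leq\frac{e^{-A}}{\lambda^2}\,\Pi\big((1/\lambda,+\infty)\big)\leq e^{1-A}\,\frac{\Psi(\lambda)}{\lambda^2}.
\end{align*}
In view of \eqref{eq:Psi''}, for $s\geq x_A$ the bracket in \eqref{eq:TN} is at least $\frac12(1-Ce^{-A}-o(1))\Psi''(b(s))$, where $C$ depends only on $\alpha$. Integrating over $s\geq x_A$, then letting $x\to+\infty$ and $A\to+\infty$, we obtain \eqref{eq:T}.

An integration by parts, together with \eqref{eq:Psi''} and \eqref{eq:T}, now yields
$$\int_1^x\frac{D(s)}{\Psi(b(s))}ds=O(1)-\frac{T(x)}{\Psi(b(x))}+\int_1^xT(s)\frac{\Psi'(b(s))}{\Psi(b(s))^2}|b'(s)|ds\sim\frac{\alpha^2-\alpha}{2b(x)}.$$
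On the other hand, $D=\Psi(y(u))-\Psi(b)$ and $y(u)\sim b$. By the mean value theorem, $1-b/y(u)=(1+o(1))D/(\alpha\Psi(b))$. Consequently
$$\delta(u(x))=\int_0^x\Big(1-\frac{b(s)}{y(u(s))}\Big)ds\sim\frac{\alpha-1}{2b(x)}.$$
Since $y(v/2)\sim y(v)\sim h(v)$, Point (3) follows from \eqref{eq:ratio}.\qed

\section{The finite variance case: proof of Theorem \ref{theo:4}}

In this section, $k(v)\leq\sigma^2v/2$ on $(0,1]$ and $k(v)\sim\sigma^2v/2$ at $0$, as is seen from \eqref{eq:k}.

\subsection{A completely monotone solution}

We begin with a standard comparison principle.

\begin{lemma}\label{lem:comp}
Let $g_1,g_2$ be positive $\mathcal C^2$ functions on $(0,+\infty)$ which tend to $0$ at $+\infty$. If $\A g_1\geq g_1^2$, $\A g_2\leq g_2^2$ and $\limsup_{x\downarrow0}(g_1-g_2)(x)\leq0$, then $g_1\leq g_2$.
\end{lemma}

\begin{proof}
Otherwise $g_1-g_2$ has a positive maximum at some $x>0$. Then \eqref{eq:MP} gives $0\geq\A(g_1-g_2)(x)\geq g_1(x)^2-g_2(x)^2>0$.
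\end{proof}

Let us construct $\mu$. Fix $q\in(0,1)$ and set $d_n=\Psi(n\Phi(q))-q$. Then $d_1=0$, and $d_n\geq(n-1)q$ by convexity. Define positive numbers $a_n$ by
$$a_1=1,\qquad d_na_n=\sum_{i=1}^{n-1}a_ia_{n-i}\quad(n\geq2),$$
and let $F_n(s)=\sum_{i\leq n}a_is^i$. Choose an integer $n_0\geq4/q$ and $s_0>0$ such that $F_{n_0}(s_0)=1$. For $n>n_0$,
$$4\big(F_n(s_0)-1\big)\leq\sum_{i\leq n}d_ia_is_0^i\leq F_{n-1}(s_0)^2,$$
so $F_n(s_0)\leq2$ by induction. Hence there exists $s\in(0,s_0]$ such that $\sum a_ns^n=1$. The probability measure $\mu_q$ which gives mass $a_ns^n$ to the point $n\Phi(q)$ satisfies $(\Psi-q)\mu_q=\mu_q*\mu_q$.

In particular $\int\Psi\,d\mu_q=1+q$, so the family $(\mu_q)$ is tight. Any weak limit point $\mu$ as $q\downarrow0$ satisfies $\Psi\mu=\mu*\mu$, and this forces $\mu(\{0\})=0$. Its Laplace transform $U$ is such that
$$\A U=U^2\ \text{ on }(0,+\infty),\qquad U(0)=1,\qquad U(+\infty)=0.$$
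By Lemma \ref{lem:comp}, these conditions determine $U$, so $\mu$ is unique.

Now let $0<c<\sigma^2/2$. Take $x_0$ so large that $U(x_0)\leq\sigma^2/2$, that $cu(x_0)\leq1$, and that $k(u)\geq cu$ on $[x_0,+\infty)$. Lemmas \ref{lem:A} and \ref{lem:comp} give
$$U(x+x_0)\leq\frac{\sigma^2}2u(x)\qquad\text{and}\qquad c\,u(x+x_0)\leq U(x).$$
Since $u'/u=-b\to0$, we have $u(x+x_0)\sim u(x)$. Letting $c\uparrow\sigma^2/2$ proves Point (1).

\subsection{The optimal constants}

The function $W$ need not be concave, but it has two weaker properties.

\begin{lemma}\label{lem:W}
On $(0,+\infty)$, the function $\ln W$ is concave and $W(x)/x$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $0<x<z$. The probability that $x+L$ leaves $[0,z]$ through $z$ is
$$\frac{W(x)}{W(z)}=\exp\Big(-\int_x^z\overline n(t)\,dt\Big),$$
where $\overline n(t)$ is the It\^o measure of the excursions of $S-L$ whose height exceeds $t$; see \cite[Theorem VII.8 and its proof]{Ber} or \cite[Section 8.2]{Kyp}. As $\overline n$ is nonincreasing, $\ln W$ is concave. Moreover, the process $x+L$ stopped at this exit time is a submartingale bounded above by $z$. Optional stopping and Fatou's lemma give $x\leq zW(x)/W(z)$.
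\end{proof}

\subsubsection{The upper bound}

Two integrations by parts in \eqref{eq:Psi0} show that $\chi(\lambda)=\Psi(\lambda)/\lambda^2$ is the Laplace transform of a measure $\Lambda$ on $[0,+\infty)$. This measure consists of an atom $\eta^2/2$ at $0$ and of the nonincreasing density $\Psi'(0^+)+\int_z^{+\infty}\Pi((r,+\infty))dr$. In particular, $\chi$ is nonincreasing and log-convex. Set
$$V(x)=\int_0^{+\infty}e^{-\lambda x}\lambda\,\chi(2\lambda)\,d\lambda=\int_{[0,+\infty)}\frac{\Lambda(dz)}{(x+2z)^2}.$$
We have $V(0^+)=+\infty$, $V(+\infty)=0$, and
\begin{align*}
V(x)^2&=\int_0^{+\infty}e^{-\lambda x}\lambda^3\int_0^1t(1-t)\,\chi(2t\lambda)\,\chi(2(1-t)\lambda)\,dt\,d\lambda\\
&\geq\frac16\int_0^{+\infty}e^{-\lambda x}\lambda^3\chi(\lambda)^2d\lambda\geq\frac16\int_0^{+\infty}e^{-\lambda x}\Psi(\lambda)\,\lambda\chi(2\lambda)\,d\lambda=\frac16\A V(x).
\end{align*}
Lemma \ref{lem:comp} therefore gives $U\leq6V$.

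It remains to compare $V$ and $W$. For every $r\geq0$,
$$\int_0^r\frac{dt}{(1+2t)^2}=\frac r{1+2r}\leq\int_0^r(1-t)^+dt.$$
Since the density of $\Lambda$ is nonincreasing, this and Lemma \ref{lem:W} imply that
$$x^2V(x)W(x)\leq W(x)\int_{[0,x]}\Big(1-\frac zx\Big)\Lambda(dz)\leq\int_{[0,x]}W(x-z)\,\Lambda(dz).$$
The last convolution has Laplace transform $\chi(\lambda)/\Psi(\lambda)=\lambda^{-2}$, so it equals $x$. Thus $xW(x)U(x)\leq6$ for all $x>0$, and the upper bound of Point (2) follows from Point (1).

\subsubsection{The lower bound}

By \eqref{eq:key}, $b\,\phi(b)\leq\sigma^2u/2$. By \eqref{eq:b}, $1/b(x)\leq x+x_1$ with $x_1=1/h(1)$. Finally, \eqref{eq:W} may be written $1/\phi(1/r)=\E[W(r\e_1)]$. Hence
$$\Big(\frac1u\Big)'(x)=\frac{b(x)}{u(x)}\leq\frac{\sigma^2}{2\phi(b(x))}\leq\frac{\sigma^2}2\,\E\big[W((x+x_1)\e_1)\big].$$
Let $\xi$ be the product of $\e_1$ and of an independent uniform random variable on $[0,1]$. With $X=x+x_1$, integration gives
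\begin{equation}\label{eq:1/u}
\frac1{u(x)}\leq1+\frac{\sigma^2}2\,X\,\E[W(X\xi)].
\end{equation}

We claim that $\E[W(X\xi)]\leq W(X)$. Let $\gamma=XW'(X)/W(X)$, where $W'$ is the right derivative. By Lemma \ref{lem:W}, $\gamma\in[0,1]$ and $W(Xt)\leq e^{\gamma(t-1)}W(X)$ for all $t>0$. When $\gamma t\geq1$, the same lemma gives the better bound $W(Xt)\leq\gamma t\,W(X/\gamma)\leq\gamma t\,e^{1-\gamma}W(X)$. Using $e^s\leq1+(e-1)s$ on $[0,1]$, we obtain in both cases
$$e^\gamma\,\frac{W(Xt)}{W(X)}\leq1+(e-1)\gamma t+(\gamma t-1)^+\leq1+\gamma\big((e-1)t+(t-1)^+\big).$$
Now $\E[\xi]=\frac12$ and $\E[(\xi-1)^+]=\int_0^1re^{-1/r}dr\leq\frac1{3e}$. Since $\frac{e-1}2+\frac1{3e}<1$, we deduce that $\E[W(X\xi)]\leq e^{-\gamma}(1+\gamma)W(X)\leq W(X)$, as claimed.

By Lemma \ref{lem:W}, $XW(X)\sim xW(x)\to+\infty$. So \eqref{eq:1/u} yields the lower bound of Point (2).

\subsection{Existence of the limit}

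If $\Psi$ is regularly varying with index $\alpha$, Karamata's Tauberian theorem gives $xW(x)\Psi(1/x)\to1/\Gamma(\alpha)$. The limit in Point (3) then follows from Theorem \ref{theo:3} with $\beta=1$.

Conversely, assume that $xW(x)U(x)\to c$. By Point (2), $c\in[1,6]$. We shall prove that $W$ is regularly varying, by an extremal argument modelled on the classical proof of the Choquet--Deny theorem.

Call a positive continuous function $W_1$ on $(0,+\infty)$ \emph{admissible} if the following two conditions hold:
\begin{itemize}
\item its Laplace transform is $1/\Psi_1$ on $(0,+\infty)$, where $\Psi_1$ is of the form \eqref{eq:Psi0};
\item the function $U_1(x)=c/(xW_1(x))$ is the Laplace transform of a measure on $(0,+\infty)$.
\end{itemize}
In this case, we denote by $\A_1$ the operator associated with $\Psi_1$, and we set $Q[W_1]=\A_1U_1/U_1^2$. For $C,s>0$, the function $CW_1(s\,\cdot)$ is again admissible, with exponent $\frac sC\Psi_1(\cdot/s)$, and
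\begin{equation}\label{eq:scale}
Q[CW_1(s\,\cdot)](x)=Q[W_1](sx).
\end{equation}
For $\alpha\in[1,2]$, the function $Cx^{\alpha-1}$ is admissible, with exponent $\lambda^\alpha/(C\Gamma(\alpha))$, and
\begin{equation}\label{eq:Qpower}
Q[Cx^{\alpha-1}]\equiv\frac{\Gamma(2\alpha)}{c\,\Gamma(\alpha)^2}.
\end{equation}

\begin{lemma}\label{lem:touch}
Let $W_1\leq W_2$ be admissible functions such that $W_1(x)=W_2(x)$ for some $x>0$. Then $Q[W_1](x)\geq Q[W_2](x)$, and the inequality is strict unless $W_1\equiv W_2$.
\end{lemma}

\begin{proof}
We have $U_1\geq U_2$ on $(0,+\infty)$ with equality at $x$, so $\A_1U_1(x)\geq\A_1U_2(x)$ by \eqref{eq:MP}. If $W_1\not\equiv W_2$, then $\Psi_1>\Psi_2$ on $(0,+\infty)$. Since $U_2$ is the Laplace transform of a nonzero measure on $(0,+\infty)$, this gives $\A_1U_2(x)>\A_2U_2(x)$.
\end{proof}

\begin{lemma}\label{lem:limit}
Every sequence $r\to+\infty$ has a subsequence along which $W^{[r]}(x)=W(rx)/W(r)$ converges, locally uniformly on $(0,+\infty)$, to an admissible function $W_*$ such that $Q[W_*]\equiv1$.
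\end{lemma}

\begin{proof}
By Lemma \ref{lem:W}, the functions $W^{[r]}$ lie between $\min(1,x)$ and $\max(1,x)$ and are locally equicontinuous. Let $W_*$ be a subsequential limit. The Laplace transform of $W^{[r]}$ is $1/\Psi^{[r]}$, where
$$\Psi^{[r]}(\lambda)=rW(r)\Psi(\lambda/r)\leq\frac{\lambda^2}{1-e^{-\lambda}}\leq\lambda+\lambda^2.$$
Let $1/\Psi_*$ be the Laplace transform of $W_*$. By dominated convergence, $\Psi^{[r]}$ and its derivative converge to $\Psi_*$ and $\Psi_*'$, locally uniformly on $(0,+\infty)$. A function is of the form \eqref{eq:Psi0} if and only if it vanishes at $0^+$ and its derivative is a Bernstein function. Bernstein functions are closed under pointwise limits \cite[Chapter 3]{SSV}, so $\Psi_*$ is of this form.

Next, $U^{[r]}(x)=rW(r)U(rx)$ is the Laplace transform of a measure $\mu^{[r]}$, and the equation $\A U=U^2$ becomes
\begin{equation}\label{eq:Ur}
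\int_0^{+\infty}e^{-\lambda x}\,\Psi^{[r]}(\lambda)\,\mu^{[r]}(d\lambda)=U^{[r]}(x)^2,\qquad x>0.
\end{equation}
By assumption, $U^{[r]}(x)\to U_*(x)=c/(xW_*(x))$. By the continuity theorem for Laplace transforms, $\mu^{[r]}$ converges vaguely on $[0,+\infty)$ to a measure $\mu_*$ with Laplace transform $U_*$. It has no atom at $0$ because $U_*(+\infty)=0$. Thus $W_*$ is admissible.

Finally, the functions $e^{-\lambda x/2}\Psi^{[r]}(\lambda)$ converge uniformly on $[0,+\infty)$ to a continuous function vanishing at infinity, and the measures $e^{-\lambda x/2}\mu^{[r]}(d\lambda)$ have bounded mass. We may therefore pass to the limit in \eqref{eq:Ur}, which gives $Q[W_*]\equiv1$.
\end{proof}

Fix $s>1$. By Lemma \ref{lem:W}, there exists $\alpha\in[1,2]$ such that
$$\limsup_{r\to+\infty}\frac{W(sr)}{W(r)}=s^{\alpha-1}.$$
We apply Lemma \ref{lem:limit} to a sequence realizing this upper limit. The resulting function satisfies $s^{1-\alpha}W_*(sx)\leq W_*(x)$ for all $x>0$, with equality at $x=1$. By \eqref{eq:scale}, both sides are admissible with $Q\equiv1$. Lemma \ref{lem:touch} then shows that they coincide.

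Hence $x^{1-\alpha}W_*(x)$ is a continuous periodic function of $\ln x$, and it attains its minimum $C_-$ and its maximum $C_+$. Applying Lemma \ref{lem:touch} and \eqref{eq:Qpower} to each of the inequalities $C_-x^{\alpha-1}\leq W_*(x)\leq C_+x^{\alpha-1}$, we obtain
$$c=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}=\left(\int_0^1\big(t(1-t)\big)^{\alpha-1}dt\right)^{-1}.$$
The right-hand side is strictly increasing in $\alpha$, so $\alpha$ is determined by $c$ and does not depend on $s$. The same argument, with $s^{1-\alpha}W_*(sx)\geq W_*(x)$, applies to the lower limit of $W(sr)/W(r)$ and leads to the same $\alpha$. Therefore $W$ is regularly varying at $+\infty$ with index $\alpha-1$. By \eqref{eq:W} and Karamata's theorem, $\Psi$ is regularly varying at $0$ with index $\alpha$. This ends the proof of Theorem \ref{theo:4}.\qed

\end{document}
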